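\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sM}{\mathsf M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Vector operators and quantized Drinfeld zastava in type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Rybnikov quantized the zastava spaces of $\widehat{\fsp}_N$ by
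quantum Hamiltonian reduction, and showed that the resulting algebras are
quotients of the affine Borel Yangian. We give a short proof of this theorem.
It rests on two identities for vector operators of $\fgl_d$ and on classical
invariant theory. It needs no PBW property of the reduction, no geometry of the
quiver variety, and no results on zastava of type $A$. For $N=2$ one relation
of the Yangian has to be changed, and we determine its replacement.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
This note concerns the quantization of symplectic zastava constructed
in~\cite{FR2}. Fix $N=2n$ and vector spaces $V_0,\dots,V_n$ of dimensions
$d_0,\dots,d_n$. The representations of the quadratic chainsaw quiver form the
scheme $\sM$ of solutions of
$$A_{l+1}B_l-B_lA_l=p_{l+1}q_l,\qquad 0\le l<n,$$
with $A_0$ and $A_n$ symmetric. In \emph{loc.\ cit.} its quotient by
$G=O(V_0)\times\prod_{0<l<n}GL(V_l)\times O(V_n)$ is identified with a zastava
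space of $\widehat{\fsp}_N$. This quotient is also a Hamiltonian reduction of a
Poisson subscheme in the dual of a Lie algebra $\fa$, so it has a quantum
counterpart $\Y$. The main theorem \cite[Theorem~4.6]{FR2} provides a surjection
from the affine Borel Yangian $\widehat\Y$ onto $\Y$ which truncates the Cartan
currents. Our goal is a simpler proof of it, for all dimension vectors; see
Theorem~\ref{main}.

\subsection{}
The proof in~\cite{FR2} goes through the equality $\gr\Y=\CC[\sM]^G$, which
depends on $\sM$ being a complete intersection. The commutation relations of
currents are imported from type $A$ \cite{FR1}, and the currents at the
vertices $0,n$ are assembled from auxiliary noninvariant ones. Surjectivity is
reduced to $N=2$, where an induction is left to the reader.

We know of no other proof. The later surjectivity theorems concern quantized
Coulomb branches: Weekes~\cite{We} treats simply laced Kac--Moody types,
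Nakajima and Weekes~\cite{NW} the finite types $BCFG$, and Muthiah and
Weekes~\cite{MW} the zastava of arbitrary quivers without symmetrizers. The
introduction of~\cite{MW} explains an obstacle to allowing symmetrizers.

\subsection{}
We start by rewriting the quiver relation as a formula for the commutator of
$B_l$ with a quadratic Casimir element. Each current is then obtained from the
element $x_l=q_lp_l$ by repeated commutation with a Casimir element, in the
same way at all vertices. The relations between currents need to be checked
only on the $x_l$, where they take a few lines.

The difficulty in surjectivity is to reach the traces of closed paths. We show
that only the shortest one, $T$, needs an argument. Lemma~\ref{loop} expresses
both $(\zeta+\frac n2)(\zeta+\frac n2+1)T$ and
$(\zeta-\frac n2)(\zeta-\frac n2-1)T$ through shorter paths, where $\zeta$ is an
inner derivation. The two polynomials are coprime, so we recover $T$.

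Several ingredients are borrowed. Lengthening paths by commutators, inserting
the $A_l$ by means of Casimir elements, and taking Capelli determinants as
Cartan currents all come from~\cite{FR1,FR2}. So does the idea that an outer
vertex behaves like two vertices of type $A$ whose spectral parameters differ
by $1$. Lemma~\ref{vector}(a) belongs to the classical theory of vector
operators \cite{Gr,Ko}. Deducing relations from their lowest cases is
Levendorskii's method \cite{L}; see also~\cite{GNW}.

\subsection{}
The matrix used in~\cite{FR2} to define $\widehat\Y$ is the symmetrized Cartan
matrix of $\widehat{\fsp}_N$ only for $N\ge4$. For these $N$ we prove the theorem
as stated there. For $N=2$ the relation between the two currents fails in $\Y$
(Remark~\ref{fails}), and we prove the theorem with a corrected relation. It is
familiar that $\widehat{\mathfrak{sl}}_2$ requires special relations,
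cf.~\cite[Section~5]{K}.

The proof is complete at the end of Section~\ref{yang}. Section~\ref{limit} is
a complement which the proof does not use: it derives the normality of
$\sM/\!/G$ and the equality $\gr\Y=\CC[\sM]^G$. We neither use nor reprove the
identification of $\sM/\!/G$ with the zastava space.

\section{Invariants of the quadratic chainsaw quiver}

\subsection{The quiver}
Let $N=2n\ge2$ and $I=\{0,\dots,n\}$. The vertices $0,n$ are called
\emph{outer}, and the others \emph{inner}. Put $m_l=2$ for outer $l$ and $m_l=1$
for inner $l$. Let $V_l=\CC^{d_l}$ with $d_l\ge0$, and let $G$ be as above, the
orthogonal groups being those of the standard forms.

Consider matrices $A_l\in\End(V_l)$, $l\in I$, with $A_0,A_n$ symmetric. For
$0\le l<n$ consider also $B_l\in\Hom(V_l,V_{l+1})$, a column $p_{l+1}\in V_{l+1}$
and a row $q_l\in V_l^*$. The scheme $\sM$ is defined by the equations
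$A_{l+1}B_l-B_lA_l=p_{l+1}q_l$. Up to the sign of $p$, it is the scheme
of~\cite[2.2]{FR2} with the redundant half of the variables omitted.

\subsection{Strings and loops}
Put $p_0=q_0^t$ and $q_n=p_n^t$. Extend all four families to $j\in\ZZ$ by
$N$-periodicity and the rules
$$A_{-j}=A_j^t,\qquad B_{-j-1}=B_j^t,\qquad p_{-j}=q_j^t.$$
The position $j$ lies over the vertex $\bar\jmath\in I$, the distance from $j$
to $N\ZZ$. On $\sM$ we have
\begin{equation}\label{adhm}
A_{j+1}B_j-B_jA_j=\pm p_{j+1}q_j\qquad(j\in\ZZ).
\end{equation}
A \emph{string} and a \emph{loop} of length $r>0$ are, respectively, functions
of the form
\begin{gather*}
q_\beta A_\beta^{e_\beta}B_{\beta-1}\cdots B_\alpha A_\alpha^{e_\alpha}p_\alpha
\qquad(r=\beta-\alpha+1),\\
\Tr\bigl(B_{r-1}A_{r-1}^{e_{r-1}}\cdots B_0A_0^{e_0}\bigr)\qquad(N\mid r).
\end{gather*}
They are \emph{bare} if all $e_j$ vanish. The bare strings are denoted
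$S_{\alpha,\beta}$; note that $S_{\alpha,\beta}=S_{-\beta,-\alpha}$. The bare loop
of length $\nu N$ is
$$T_\nu=\Tr\bigl((C^tC)^\nu\bigr),\qquad C=B_{n-1}\cdots B_0 .$$

\begin{lem}\label{fft}
The algebra $\CC[\sM]^G$ is generated by the strings, the loops and the
$\Tr A_l^e$.
\end{lem}

\begin{proof}
As $G$ is reductive, invariants lift to the ambient vector space. By the first
fundamental theorem for $GL$ and $O$ \cite{W}, the invariants there are spanned
by complete contractions of indices. A connected contraction is a chain of
matrices, either closed or with a vector at each end. Such a chain goes straight
through inner vertices and turns back at outer ones, so it is in our list.
\end{proof}

\section{Hamiltonian reduction}

\subsection{Vector operators}
Let $E_{ab}$ be the standard basis of $\fgl_d$, and put
$H=\frac12\sum E_{ab}E_{ba}$. Let $L_\lambda$ be the finite dimensional
irreducible module of highest weight $\lambda$, and put
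$w_a=\lambda_a+\frac{d+1}2-a$. Then $H$ acts on $L_\lambda$ by
$\frac12\sum w_a^2+\text{const}$. We use two theorems of Harish-Chandra~\cite{D}.
First, no nonzero element of $U(\fgl_d)$ kills all $L_\lambda$. Second, the center
of $U(\fgl_d)$ is generated by the coefficients of a monic polynomial $D(u)$
acting on $L_\lambda$ by $\prod_a(u-w_a)$. This is the Capelli determinant.

Suppose that $U(\fgl_d)$ is mapped to an algebra. A \emph{vector operator} is a
tuple $\xi=(\xi_1,\dots,\xi_d)$ in this algebra with
$[E_{ab},\xi_c]=\delta_{bc}\xi_a$. The derivation $y=\ad H$ preserves vector
operators, and
\begin{equation}\label{y}
y\xi_c=\sum_a\xi_aE_{ca}+\tfrac d2\xi_c=\sum_aE_{ca}\xi_a-\tfrac d2\xi_c .
\end{equation}
We write $\xi\cdot\eta=\sum_a\xi_a\eta_a$. Rational functions of $u$ are always
expanded in powers of $u^{-1}$.

\begin{lem}\label{vector}
For vector operators $\xi,\eta$ we have
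\begin{enumerate}
\item[(a)] $\displaystyle D(u)\,\xi\,D(u)^{-1}=\frac{u-y-1/2}{u-y+1/2}\,\xi$;
\item[(b)] $\displaystyle (y\xi)\cdot\eta-\xi\cdot(y\eta)
=\xi\cdot\eta+\sum_{a,c}\xi_a\eta_c(E_{ca}-E_{ac})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\fgl_d$ act on $M=\CC^d\otimes U(\fgl_d)$ on the left through both
factors, and on the right through the second. The map
$e_c\otimes X\mapsto\xi_cX$ respects both actions. So it suffices to show that
$$D(u)\,\bigl((u-y+\tfrac12)\mu\bigr)=\bigl((u-y-\tfrac12)\mu\bigr)\,D(u)
\qquad(\mu\in M).$$
Both sides are endomorphisms of the free right module $M$, so we may compare
them on $M\otimes_{U(\fgl_d)}L_\lambda=\CC^d\otimes L_\lambda$. This is a sum of
modules $L_{\lambda+\varepsilon_a}$. On such a summand $y=w_a+\frac12$, and both
sides equal $(u-w_a-1)\prod_b(u-w_b)$.

(b) Substitute the first formula of~\eqref{y} in both terms, and use
$E_{ca}\eta_c=\eta_cE_{ca}+\delta_{ac}\eta_c$.
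\end{proof}

\subsection{The quantum reduction}
We recall the definition from~\cite[3.2, 3.4]{FR2} in coordinates. Let
$\fa=\bigoplus_{l=0}^{n-1}\fa_l$. The Lie algebra $\fa_l$ has the basis
$$E^l_{ab},\quad F^{l+1}_{ij},\quad q_{l,a},\quad p_{l+1,i},\quad B_{l,ia}
\qquad(a,b\le d_l;\ i,j\le d_{l+1}).$$
We drop the vertex indices when they are clear. The $E_{ab}$ and the $F_{ij}$ are
standard bases of commuting copies of $\fgl_{d_l}$ and $\fgl_{d_{l+1}}$. The tuple
$q$ and the rows of $B$ are vector operators for $E$. The tuple $p$ and the
columns of $B$ are vector operators for $F$. Finally $[q_a,p_i]=B_{ia}$, and the
remaining brackets vanish.

The matrices $A_l,A'_l$ of~\cite{FR2} are $(E^l)^t,-F^l$. Let $R\subset U(\fa)$ be
spanned by the entries of all $B_lA_l+A'_{l+1}B_l+p_{l+1}q_l$, that is, by
$$R_{ia}=\sum_bB_{ib}E_{ab}-\sum_jF_{ij}B_{ja}+p_iq_a .$$
These elements commute with $p,q,B$ and transform like $B_{ia}$ under $E,F$.
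Hence $U=U(\fa)/U(\fa)R$ is an algebra.

At the outer vertices put $F^0=E^0$, $E^n=F^n$, $p_{0,a}=q_{0,a}$ and
$q_{n,i}=p_{n,i}$. Then $\fg=\operatorname{Lie}G\subset\fa$ is spanned by the
$E^l_{ab}-F^l_{ba}$, $l\in I$, and
$$\Y=(U/U\fg)^G.$$
Since $G$ is reductive, $U^G\to\Y$ is a surjective algebra homomorphism. We
denote invariant elements and their images by the same letters, and write
$\equiv$ for congruence modulo $U\fg$. The algebras $U$ and $\Y$ are graded by
\emph{length}: $E,F$ have length $0$, $p,q$ have length $\frac12$, and $B$ has
length $1$.

\subsection{The quiver relation via Casimir elements}
Let $H_l$ and $H'_l$ be the element $H$ formed from $E^l$ and from $F^l$.
By~\eqref{y},
$$R_{ia}=[H_l-H'_{l+1},B_{ia}]+p_iq_a-\tfrac12(d_l+d_{l+1})B_{ia}.$$
Choose numbers $\kappa_l$ with $\kappa_{l+1}-\kappa_l=\frac12(d_l+d_{l+1}+1)$.
\emph{From now on $E^l$ and $F^l$ stand for $E^l+\kappa_l\mathrm{Id}$ and
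$F^l+\kappa_l\mathrm{Id}$.} This affects neither the commutation relations nor
$\fg$, and it adds $\kappa_l$ to the operator $y$ on vector operators. The
relation $R_{ia}=0$ becomes
\begin{equation}\label{R}
[H'_{l+1}-H_l,B_{ia}]=\tfrac12(p_iq_a+q_ap_i)
=p_iq_a+\tfrac12B_{ia}=q_ap_i-\tfrac12B_{ia}.
\end{equation}
In this form the construction is symmetric under the \emph{flip}
$l\mapsto n-l$, $E\leftrightarrow F$, $p\leftrightarrow q$, $B\mapsto-B^t$.

For outer $l$ we have $H_l=H'_l$. For inner $l$,
\begin{equation}\label{HH}
2(H_l-H'_l)=\sum E^l_{ab}(E^l_{ba}-F^l_{ab})+\sum F^l_{ab}(E^l_{ab}-F^l_{ba}),
\end{equation}
so $H_l=H'_l$ in $\Y$. Let $D_l(u)$ be the polynomial $D(u)$ formed from $E^l$,
and put
$$x_l=q_l\cdot p_l\in U^G,\qquad \partial_l=m_l^{-1}\ad H_l .$$
The $\partial_l$ are commuting derivations of $U$ preserving $U\fg$. If $l$ is
outer and $\xi,\eta$ are vector operators for $E^l$, then Lemma~\ref{vector}(b)
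and the Leibniz rule for $y=2\partial_l$ give
\begin{equation}\label{outer}
(y\xi)\cdot\eta\equiv(\partial_l+\tfrac12)(\xi\cdot\eta),\qquad
\xi\cdot(y\eta)\equiv(\partial_l-\tfrac12)(\xi\cdot\eta).
\end{equation}

\subsection{The shortest loop}
Now regard $C=B_{n-1}\cdots B_0$ as a matrix over $U$, and put
$T=\sum_{i,a}C_{ia}^2$. For $0\le l<n$ define a row and a column
$$Q_l=q_lB_{l-1}\cdots B_0,\qquad P_l=B_{n-1}\cdots B_{l+1}p_{l+1}.$$
Their entries satisfy
\begin{equation}\label{heis}
[Q_{k,a},P_{l,i}]=\delta_{kl}C_{ia}.
\end{equation}
The elements $Q_k\cdot Q_l$ and $P_k\cdot P_l$ are $G$-invariant and have length
less than $N$.

\begin{lem}\label{loop}
Let $\zeta=\partial_n-\partial_0$. In $\Y$ we have
\begin{align*}
\sum_{k,l}(Q_k\cdot Q_l)(P_k\cdot P_l)&=(\zeta+\tfrac n2)(\zeta+\tfrac n2+1)\,T,\\
\sum_{k,l}(P_k\cdot P_l)(Q_k\cdot Q_l)&=(\zeta-\tfrac n2)(\zeta-\tfrac n2-1)\,T.
\end{align*}
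\end{lem}

\begin{proof}
Let $z=\ad\Omega$, where
$$\Omega=\sum_{l=0}^{n-1}(H'_{l+1}-H_l)=H_n-H_0+\sum_{0<l<n}(H'_l-H_l).$$
On $\Y$ we have $z=2\zeta$. By~\eqref{R} and the Leibniz rule,
$$M^+_{ia}:=\sum_lQ_{l,a}P_{l,i}=(z+\tfrac n2)C_{ia},\qquad
M^-_{ia}:=\sum_lP_{l,i}Q_{l,a}=(z-\tfrac n2)C_{ia}.$$

Let $\xi,\eta$ be matrices in $\CC[z]C$, and put
$\langle\xi,\eta\rangle=\sum\xi_{ia}\eta_{ia}\in U^G$. We claim that
$\langle z\xi,\eta\rangle-\langle\xi,z\eta\rangle\equiv0$. The entries of
$\xi,\eta$ are invariant under $GL(V_l)$ for inner $l$, so by~\eqref{HH} the terms
$H'_l-H_l$ of $\Omega$ contribute elements of $U\fg$. The rows of $\xi,\eta$ are
vector operators for $E^0$, and the columns for $E^n$. So by~\eqref{outer} the
terms $H_n$ and $-H_0$ contribute $\langle\xi,\eta\rangle$ and
$-\langle\xi,\eta\rangle$. This proves the claim.

Since $\langle z\xi,\eta\rangle+\langle\xi,z\eta\rangle=z\langle\xi,\eta\rangle$,
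both summands equal $\zeta\langle\xi,\eta\rangle$ in $\Y$. Hence
$\langle f(z)C,g(z)C\rangle=f(\zeta)g(\zeta)T$ for all polynomials $f,g$. It remains
to exchange the two middle factors by~\eqref{heis}:
\begin{align*}
\sum Q_{k,a}Q_{l,a}P_{k,i}P_{l,i}&=\langle M^+,M^+\rangle+\langle M^+,C\rangle,\\
\sum P_{k,i}P_{l,i}Q_{k,a}Q_{l,a}&=\langle M^-,M^-\rangle-\langle M^-,C\rangle.
\qedhere
\end{align*}
\end{proof}

\subsection{Symbols}\label{symbols}
The PBW filtration of $U(\fa)$ induces a filtration of $\Y$. The symbols of $\fg$
identify $(E^l)^t$ with $F^l$; call this matrix $A_l$. The symbols of $R$ are then
the equations of $\sM$. So $\CC[\sM]$ surjects onto $\gr(U/U\fg)$, and by
reductivity $\CC[\sM]^G$ surjects onto $\gr\Y$. We will not need injectivity.

Poisson brackets in $\gr\Y$ may be computed in $S(\fa)^G$, where the following
two rules hold.

(i) For $l<n$ the operator $\{H_l,-\}$ sends $q_l,B_l$ to $q_lA_l,B_lA_l$ and
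kills the other basis elements of $\fa$. For $l=n$ it sends $p_n,B_{n-1}$ to
$A_np_n,A_nB_{n-1}$ and kills the others. Hence $m_l^{-1}\{H_l,-\}$ sends a string
or a loop to the sum of all terms obtained by raising one exponent $e_j$, with
$\bar\jmath=l$, by $1$.

(ii) The operator $\{x_k,-\}$ kills all $B_j$. It kills $p_j$ unless
$k=\overline{j-1}$. For $k=\overline{j+1}$ it sends $q_j$ to $\pm m_kq_{j+1}B_j$.

\begin{prop}\label{gen}
The elements $x_l$ and the coefficients of the $D_l(u)$, $l\in I$, generate $\Y$.
\end{prop}

\begin{proof}
Let $\Y'$ be the subalgebra they generate. It is graded by length and contains
the $H_l$. The Poisson subalgebra $\gr\Y'\subset\gr\Y$ contains all $\Tr A_l^e$,
so $\Y'$ and $\Y$ agree in length $0$. Suppose that they agree in lengths less
than $r$. By Lemma~\ref{fft} it suffices to show that $\gr\Y'$ contains the
strings and loops of length $r$.

\emph{Bare strings, $N\nmid r$.} For $r=1$ these are the $x_l$. Let
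$r=\beta-\alpha+1>1$. Suppose that both $\bar\beta=\overline{\alpha-1}$ and
$\bar\alpha=\overline{\beta+1}$. Since $N\nmid r$, it follows that $N$ divides both
numbers $\alpha+\beta\pm1$. Then $N=2$ and $r$ is even, a contradiction. As
$S_{\alpha,\beta}=S_{-\beta,-\alpha}$, we may therefore assume that
$\bar\beta\ne\overline{\alpha-1}$. Rule (ii) now gives
$\{x_{\bar\beta},S_{\alpha,\beta-1}\}=\pm m_{\bar\beta}S_{\alpha,\beta}$.

\emph{Bare loops, $r=\nu N$.} Let $\nu=1$. The left hand sides in
Lemma~\ref{loop} lie in $\Y'$ by induction. The two polynomials in $\zeta$ are
coprime, and $\zeta$ preserves $\Y'$. So $T\in\Y'$ and $T_1\in\gr\Y'$. For $\nu>1$
we use $\{E^0_{ab},T_k\}=2k\bigl((C^tC)^k\bigr)_{ab}$, which gives
$$\{\{H_0,T_1\},T_{\nu-1}\}=\sum_{a,b}\{E^0_{ab},T_1\}\{E^0_{ba},T_{\nu-1}\}
=4(\nu-1)T_\nu .$$

\emph{Bare strings, $r=\nu N$.} Let $\Lambda_j$ be the loop obtained by inserting
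a single $A_j$ into $T_\nu$. The trace is invariant under cyclic shifts and
transposition, so $\Lambda_j$ depends only on $\bar\jmath$. By (i),
$\{H_{\bar\jmath},T_\nu\}$ is a positive multiple of $\Lambda_j$, whence
$\Lambda_j\in\gr\Y'$. Since $p_\alpha=p_{\beta+1}$, equation~\eqref{adhm} gives
$S_{\alpha,\beta}=\pm(\Lambda_{\beta+1}-\Lambda_\beta)$.

\emph{All strings and loops.} By~\eqref{adhm}, moving an $A$ across a $B$ changes
a string by a product of two shorter strings, up to sign. So for fixed
$\alpha,\beta$ the class of a string modulo $\gr\Y'$ depends only on $e=\sum e_j$.
Denote it $[e]$. We know that $[0]=0$, and by (i) the operator
$\sum_lm_l^{-1}\{H_l,-\}$ sends $[e]$ to $r[e+1]$. Thus all strings of length $r$
lie in $\gr\Y'$. In a loop, moving an $A$ across a $B$ produces a string of length
$r$. So the same argument now applies to loops.
\end{proof}

\section{Yangians}\label{yang}

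\subsection{The affine Borel Yangian}
Put $c_{kk}=2m_k$ and $c_{kl}=-m_km_l$ for $|k-l|=1$. Write $[a,b]_+=ab+ba$. The
algebra $\widehat\Y$ has generators $\bA_{k,r},\bx_{k,r}$ for $k\in I$, $r\ge0$. Put
$$\bA_k(u)=u^{d_k}+\sum_{r\ge0}\bA_{k,r}u^{d_k-r-1},\qquad
\bx_l[f]=\sum_rf_r\bx_{l,r}\quad\text{for }f=\sum_rf_rt^r\in\CC[t].$$
For $N\ge4$ the relations are
\begin{gather}
[\bA_k(u),\bA_l(v)]=0,\qquad
\bA_k(u)\,\bx_l[f]\,\bA_k(u)^{-1}
=\bx_l\Bigl[\frac{2u-2t-\delta_{kl}m_k}{2u-2t+\delta_{kl}m_k}\,f\Bigr],\label{Y1}\\
[\bx_{k,r},\bx_{l,s}]=0\qquad(|k-l|>1),\label{Y2}\\
[\bx_{k,r+1},\bx_{l,s}]-[\bx_{k,r},\bx_{l,s+1}]
=\tfrac12c_{kl}[\bx_{k,r},\bx_{l,s}]_+\qquad(|k-l|\le1),\label{Y3}\\
\sum_{\sigma\in S_{m_l+1}}\ad\bx_{k,r_{\sigma(1)}}\cdots
\ad\bx_{k,r_{\sigma(m_l+1)}}(\bx_{l,s})=0\qquad(|k-l|=1).\label{Y4}
\end{gather}
These are the relations of \cite[4.1, 4.4]{FR2}, written in modes. For $|k-l|>1$
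only a consequence of~\eqref{Y2} is imposed there; using \eqref{Y2} itself can
only strengthen the theorem.

For $N=2$ we replace the case $k\ne l$ of~\eqref{Y3} by
\begin{equation}\label{Y5}
(\theta^2+\tfrac34)\,[\bx_{0,r},\bx_{1,s}]=2\theta\,[\bx_{0,r},\bx_{1,s}]_+ .
\end{equation}
Here $\theta$ acts on expressions $X(r,s)$ by
$\theta X(r,s)=X(r,s+1)-X(r+1,s)$.

\begin{lem}\label{lowest}
Suppose that elements $\bA_{k,r},\bx_{k,r}$ of some algebra satisfy~\eqref{Y1}.
Then each of the relations \eqref{Y2}--\eqref{Y5} follows from its case in which
all the indices $r,s,r_i$ are zero.
\end{lem}

\begin{proof}
Take logarithms in~\eqref{Y1}. We see that $\ad\log(u^{-d_k}\bA_k(u))$ acts on
$\bx_l[f]$ by multiplying $f$ by
$$\delta_{kl}\sum_{j\ge1}\frac{(t-m_k/2)^j-(t+m_k/2)^j}{j\,u^j}.$$
The coefficient of $u^{-j}$ in the sum has degree exactly $j-1$ in $t$. So there
are polynomials $h_{k,j}$ in the $\bA_{k,r}$ such that
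$[h_{k,j},\bx_{l,r}]=\delta_{kl}\bx_{l,r+j}$ for all $j\ge0$.

The difference of the two sides of a relation is an expression
$\Phi(r_1,\dots,r_m)$, where each index $r_i$ belongs to a vertex $k_i$. View it as
the linear map on $\CC[t_1,\dots,t_m]$ sending $\prod t_i^{r_i}$ to
$\Phi(r_1,\dots,r_m)$. The Leibniz rule gives
$[h_{k,j},\Phi(f)]=\Phi\bigl(f\sum_{k_i=k}t_i^j\bigr)$. Hence, if $\Phi(1)=0$, then
$\Phi$ kills every polynomial which is symmetric in the variables of each vertex.
But in all our relations $\Phi$ is itself invariant under permuting the variables
of one vertex. So $\Phi=0$.
\end{proof}

\begin{thm}\label{main}
For every dimension vector $(d_0,\dots,d_n)$, the formulas
$$\bA_k(u)\mapsto D_k(u),\qquad \bx_{k,r}\mapsto\partial_k^{\,r}x_k$$
define a surjective homomorphism $\widehat\Y\to\Y$. Its kernel contains
$\bA_{k,r}$ for all $r\ge d_k$.
\end{thm}

\begin{proof}
Surjectivity is Proposition~\ref{gen}, and the last assertion holds because
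$D_k(u)$ is a polynomial. We have to check the relations.

\emph{Relation~\eqref{Y1}.} The $D_k(u)$ commute with each other. Conjugation by
$D_k(u)$ commutes with $\partial_l$, so we may take $f=1$. For $k\ne l$ the element
$x_l$ commutes with $E^k$; in particular $\partial_kx_l=0$. Let $k=l$, and let
$g(y)$ be the fraction in Lemma~\ref{vector}(a). If $l$ is inner, then $p_l$
commutes with $E^l$, so $D_l(u)x_lD_l(u)^{-1}=g(\partial_l)x_l$, as required. If $l$
is outer, then by~\eqref{outer}
$$D_l(u)x_lD_l(u)^{-1}=(g(y)q_l)\cdot(g(y)q_l)
\equiv g(\partial_l+\tfrac12)g(\partial_l-\tfrac12)x_l
=\frac{u-\partial_l-1}{u-\partial_l+1}\,x_l .$$

By Lemma~\ref{lowest} we may set all indices to zero in the other relations.

\emph{Relations~\eqref{Y2} and~\eqref{Y4}.} If $|k-l|>1$, then $x_k$ and $x_l$
involve different summands of $\fa$, so they commute. For~\eqref{Y4} the flip
lets us assume $l=k+1$. Then $x_l$ is a polynomial of degree $m_l$ in the
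$p_{l,i}$ whose coefficients commute with $x_k$. Moreover
$[x_k,p_{l,i}]=m_k(B_kp_k)_i$ commutes with $x_k$. Hence
$(\ad x_k)^{m_l+1}x_l=0$.

\emph{Relation~\eqref{Y3} for $k=l$.} We need $[\partial_lx_l,x_l]=m_lx_l^2$. The
elements $[E^l_{ab},x_l]=m_lq_{l,a}p_{l,b}$ commute with $x_l$, so
$$[[H_l,x_l],x_l]=\sum_{a,b}[E^l_{ab},x_l][E^l_{ba},x_l]=m_l^2x_l^2 .$$

\emph{Relation~\eqref{Y3} for $|k-l|=1$ and $N\ge4$.} The relation is symmetric in
$k,l$, and one of these vertices is inner. Using the flip, we may assume that
$l=k+1$ is inner. We need
$$(\partial_l-\partial_k)[x_k,x_l]=\tfrac12m_k[x_k,x_l]_+ .$$
Put $\xi_a=[q_{k,a},x_l]=(q_lB_k)_a$. This is a vector operator for $E^k$, and
$[x_k,x_l]=m_k\,\xi\cdot p_k$. Since $q_l$ commutes with $\fa_k$,
equation~\eqref{R} gives
$$\eta_a:=[H'_l-H_k,\xi_a]=\tfrac12[q_{k,a},x_l]_+=q_{k,a}x_l-\tfrac12\xi_a .$$
On $\Y$ we may compute $\partial_l$ as $\ad H'_l$, which kills $p_k$. If $k$ is
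inner, then $p_k$ also commutes with $H_k$ and $x_l$, so
$$(\partial_l-\partial_k)[x_k,x_l]=\eta\cdot p_k=\tfrac12[x_k,x_l]_+ .$$
If $k=0$, then the first formula of~\eqref{outer} gives
$$(\partial_1-\partial_0)[x_0,x_1]=2(\eta+\tfrac12\xi)\cdot q_0
=2\sum_aq_{0,a}x_1q_{0,a}=[x_0,x_1]_+ .$$
The last equality holds because $[q_{0,a},[q_{0,a},x_1]]=0$.

\emph{Relation~\eqref{Y5}.} For $n=1$, Lemma~\ref{loop} computes $x_0x_1$ and
$x_1x_0$. It gives
\begin{equation}\label{two}
[x_0,x_1]=4\zeta T,\qquad [x_0,x_1]_+=2(\zeta^2+\tfrac34)T .
\end{equation}
Since $\theta$ acts as $\zeta=\partial_1-\partial_0$, the relation follows.
\end{proof}

If $d_0=0$, the generators with $k=0$ are sent to zero. In this case we obtain a
surjection from the algebra with the same presentation on the vertices
$1,\dots,n$, the Borel Yangian of $\fsp_N$.

\begin{rem}\label{fails}
For $N=2$ one cannot keep~\eqref{Y3} for $k\ne l$, whatever nonzero value is given
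to $c_{01}$. Take $d_0=d_1=1$. Then $\fg=0$ and
$\gr U=\CC[E,F,p,q,B]/(B(E-F)+pq)$, so $\Y$ is a domain with length zero part
$\Gamma=\CC[E,F]$. The operator $\zeta$ acts on $\Gamma T$ as multiplication by
$w=F-E$. Consider a surjection taking the $\bA_{k,r}$ into $\Gamma$ and the
$\bx_{k,r}$ into $\Gamma x_k$. It sends $\bx_{k,0}$ to a generator of the bimodule
$\Gamma x_k$, that is, to a nonzero scalar multiple of $x_k$. The left hand side
of~\eqref{Y3} at $r=s=0$ is $[h_{0,1}-h_{1,1},[\bx_{0,0},\bx_{1,0}]]$.
By~\eqref{two} its image lies in $\Gamma wT$, while the image of the right hand
side does not.
\end{rem}

\section{The classical limit}\label{limit}

The following complement recovers \cite[2.6, 2.7, 3.5]{FR2}. We follow the plan
of~\cite{FR1,FR2}, but apply Serre's criterion to $\sM$ itself. This makes the
study of quotients in small rank unnecessary.

\begin{prop}
The scheme $\sM$ is a normal irreducible complete intersection. Hence $\sM/\!/G$
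is reduced, irreducible and normal, and $\gr\Y=\CC[\sM]^G$.
\end{prop}

\begin{proof}
Put $d=\sum d_l$ and $f=\sum(d_l^2+d_l)/m_l$. The number of variables exceeds the
number of equations by $f+d$. Let $\Upsilon\colon\sM\to\mathbb A^d$ record the
characteristic polynomials of the $A_l$. We show that its fibers have dimension
at most $f$, so that $\sM$ is a complete intersection.

Fix the conjugacy class of each $A_l$, and let $z_l$ be the dimension of its
centralizer. Then $A_l$ ranges over a set of dimension at most
$(d_l^2-z_l)/m_l$. Indeed, transposition changes the sign of the Kirillov form, so
the symmetric matrices in a conjugacy class form an isotropic subvariety. It
remains to show that, for fixed $A_l,A_{l+1}$, the solutions $(B_l,p_{l+1},q_l)$
have dimension at most $\frac12(d_l+z_l+d_{l+1}+z_{l+1})$.

For a given eigenvalue let $\lambda,\mu$ be the Jordan types of $A_l,A_{l+1}$, and
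let $\lambda',\mu'$ be the conjugate partitions. View the components of $q,p$ in
the $i$-th Jordan blocks as elements of $\CC[t]/t^{\lambda_i}$ and
$\CC[t]/t^{\mu_i}$. The $(i,i)$ block of the equation is solvable only if their
product vanishes modulo $t^{\min(\lambda_i,\mu_i)}$. This leaves
$\max(\lambda_i,\mu_i)$ parameters. Given $p,q$, the matrix $B$ is determined up to
an intertwiner. So this eigenvalue contributes at most
$$\sum_k\bigl(\max(\lambda'_k,\mu'_k)+\lambda'_k\mu'_k\bigr)
\le\tfrac12\sum_k\bigl(\lambda'_k+\lambda_k'^2+\mu'_k+\mu_k'^2\bigr),$$
where we used $|a-b|\le(a-b)^2$ for integers. Summing over the eigenvalues gives
the bound.

At a singular point the differentials of the equations are dependent. Varying
only $B,p,q$, we find for some $l$ a nonzero $X\colon V_{l+1}\to V_l$ with
$A_lX=XA_{l+1}$, $Xp_{l+1}=0$ and $q_lX=0$. This is impossible if all $d$
eigenvalues are distinct. Suppose that exactly two coincide and that $X$ exists.
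Then $X$ forces two coordinates of $p,q$ in eigenbases to vanish, while the $B$'s
have one free parameter. So the singular points in such a fiber have dimension at
most $f-1$. The remaining fibers lie over a subset of codimension at least $2$.
Thus $\sM$ is regular in codimension $1$, and so normal by Serre's criterion. It
is a cone, hence connected, hence irreducible. These properties pass to $\sM/\!/G$.

Finally, let $\rho_i$ run through a basis of $\fg$ and the elements $R_{ia}$. We
have shown that their symbols form a regular sequence in $S(\fa)$, so all their
syzygies are generated by the Koszul ones. These lift to $U(\fa)$, because
$[\fg,\fg]\subset\fg$, $[\fg,R]\subset R$ and $[R,R]\subset(\CC+\fa)R$. Therefore
a sum $\sum X_i\rho_i$ whose top terms cancel can be rewritten with terms of lower
degree. Hence $\gr(U/U\fg)=\CC[\sM]$, and we take $G$-invariants.
\end{proof}

\end{document}
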